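\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}

\newcommand{\impl}{\rightarrow}
\newcommand{\monster}{\mathcal U}
\newcommand{\F}{\mathcal F}
\newcommand{\W}{\mathcal W}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}

\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\alt}{alt}
\DeclareMathOperator{\Th}{Th}

\title{On forking, directed families and definable types in NIP theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In any NIP theory, a formula which does not fork over a model contains a member of a definable directed family of non-empty sets, and has measure one for a definable Keisler measure. We deduce a necessary and sufficient condition for the density of definable types, and we give a dp-minimal theory in which density fails.
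\end{abstract}
\maketitle

\section{Introduction and preliminaries}

Say that definable types are \emph{dense} over a model $M$ if every formula which does not fork over $M$ belongs to a global $M$-definable type. Simon and Starchenko \cite{SimStar} established density for dp-minimal theories satisfying a hypothesis (D), recalled below. Laskowski \cite{Las} has recently established it for monadically NIP theories, which are dp-minimal but need not satisfy (D).

In this note we drop both dp-minimality and (D), and assume only NIP. We prove that a formula which does not fork over $M$ always contains a member of an $M$-definable directed family, and always has measure $1$ for an $M$-definable Keisler measure (Theorem \ref{th_main}). It follows that definable types are dense over $M$ exactly when every $M$-definable directed set carries a cofinal definable type (Theorem \ref{th_types}). This recovers the theorem of \cite{SimStar}, and also applies to theories which are not dp-minimal, such as the proper NIP expansions of Presburger arithmetic. Finally, we show that (D) cannot simply be deleted from the theorem of \cite{SimStar}: there is a dp-minimal theory in which density fails over every model (Theorem \ref{th_example}).

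\smallskip
We fix a complete theory $T$ in a countable language $L$, with monster model $\monster$. The letter $M$ denotes a small model. We identify a formula with the set it defines in $\monster$.

An \emph{$M$-definable directed family} is a non-empty collection $\F=\{\theta(\monster;c):c\models\zeta(z)\}$, with $\theta,\zeta\in L(M)$, such that the members of $\F$ are non-empty and the intersection of any two members contains a member. These conditions are first order, so they can be checked in $M$. A global type \emph{extends} $\F$ if it contains all the members of $\F$. For an $M$-definable type it is enough that it contain $\theta(x;c)$ for all $c\in\zeta(M)$.

A definable set is \emph{$\F$-wide} if it meets every member of $\F$. If a finite union is $\F$-wide, then so is one of its terms. For $\chi(x;y)\in L(M)$, the set of $b$ such that $\chi(x;b)$ is $\F$-wide is $M$-definable.

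\smallskip
Our general reference for NIP is \cite{NIPbook}. The properties of forking that we use are the following. They are found in \cite{CherKapl}; for (ii) and (iii) see Proposition 3.7 and Lemma 3.14 there, or \cite[Section 2]{Kap}.

\begin{fact}\label{fact_fork}
($T$ is NIP)

(i) A formula forks over $M$ if and only if it divides over $M$. A partial type does not fork over $M$ if and only if it extends to a global $M$-invariant type.

(ii) Every $q\in S(M)$ has a global extension $w$, finitely satisfiable in $M$, such that $\tp(C/Mb)$ does not fork over $M$ whenever $C\supseteq M$ is small and $b\models w|_C$.

(iii) Let $(b_i:i<\omega)$ be a Morley sequence over $M$ of such a type $w$ and let $\chi(x;y)\in L(M)$. If $\chi(x;b_0)$ forks over $M$, then $\{\chi(x;b_i):i<\omega\}$ is inconsistent.
\end{fact}

For an NIP formula $\phi(x;y)$, write $\alt(\phi)$ for the largest number of times that the truth value of $\phi(a;b_i)$ can change along an indiscernible sequence $(b_i)$. Let $k>\alt(\phi)$, let $(b_i:i<\omega)$ be $M$-indiscernible and let $X$ be $M$-definable. If $X\wedge\bigwedge_{i<k}\phi(x;b_i)$ has a solution $a$, then $\{X\wedge\phi(x;b_i):i<\omega\}$ is consistent. Indeed, once the sequence is extended to one indexed by $\Q$, the formula $\phi(a;b_t)$ must hold for all $t$ in one of the intervals $[i,i+1]$, $i<k$. We also recall the Sauer--Shelah lemma: the number of $\phi$-types over $n$ parameters is bounded by a polynomial in $n$.

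\smallskip
A global \emph{Keisler measure} $\mu(x)$ is a finitely additive probability measure on the $\monster$-definable sets in the variable $x$. It is \emph{$M$-definable} if for every $\chi(x;y)\in L$ and $\epsilon>0$ there is a finite partition of $\monster^{|y|}$ into $M$-definable sets, on each of which $b\mapsto\mu(\chi(x;b))$ varies by at most $\epsilon$. Such a measure is $M$-invariant. A formula which has positive measure for an $M$-invariant measure does not fork over $M$ (see \cite[Chapter 7]{NIPbook}).

\smallskip
The theory $T$ is \emph{dp-minimal} if, whenever two infinite sequences are mutually indiscernible over a set $A$ and $a$ is a single element, one of the two is indiscernible over $Aa$. It makes no difference to allow imaginaries in $A$ and in the sequences. Equivalently, there is no \emph{ict-pattern}, that is, no formulas $\alpha(x;y),\beta(x;z)$ with $|x|=1$ and sequences $(a_i:i<\omega)$, $(b_j:j<\omega)$ such that for all $i,j$ some element satisfies $\alpha(x;a_{i'})$ exactly for $i'=i$ and $\beta(x;b_{j'})$ exactly for $j'=j$. Dp-minimal theories are NIP, and $\Th(\Q_p)$ is dp-minimal. See \cite{DGL} and \cite[Chapter 4]{NIPbook}.

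Lastly, $T$ has \emph{property (D)} if, for each set $A$ of real elements, each consistent $L(A)$-formula in one variable lies in a complete type over $A$ which is definable over $A$.

\section{The main theorem}

The following counting lemma will be used three times. Given a collection $\W$ of non-empty $M$-definable sets in the variable $x$, we say that a formula $\chi(x)\in L(M)$ \emph{splits} $X$ if both $X\wedge\chi$ and $X\wedge\neg\chi$ belong to $\W$.

\begin{lemma}\label{lem_partition}
($T$ is NIP) Let $\W$ be as above, $X\in\W$, $\chi(x;u)\in L$ and $\epsilon>0$. There are a partition of $X$ into finitely many pieces from $\W$, and positive weights on the pieces with sum $1$, such that for every $m\in M^{|u|}$ the pieces split by $\chi(x;m)$ have total weight at most $\epsilon$. Each piece is the intersection of $X$ with a Boolean combination of instances of $\chi$ over $M$.
\end{lemma}
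\begin{proof}
Start with the single piece $X$, of weight $1$. As long as some $\chi(x;m)$ splits pieces of total weight greater than $\epsilon$, choose such an $m$ and replace each piece that it splits by its two parts, giving half of the weight to each part. We have to see that this process stops.

If the current weights are $\lambda_1,\ldots,\lambda_r$, set $h=-\sum_i\lambda_i\log_2\lambda_i$, so that $h\leq\log_2r$. Halving a piece of weight $\lambda$ increases $h$ by $\lambda$. Hence after $n$ steps we have $h\geq\epsilon n$, and there are at least $2^{\epsilon n}$ pieces. The pieces are non-empty, and points of distinct pieces have distinct $\chi$-types over the $n$ chosen parameters. For large $n$ this contradicts the Sauer--Shelah lemma.
\end{proof}

\begin{prop}\label{prop_directed}
($T$ is NIP) Let $\phi(x;y)\in L$ and $k>\alt(\phi)$. Assume that $\phi(x;d)$ does not fork over $M$. Then there are a formula $\psi(y)\in\tp(d/M)$ and a Boolean combination $Y$ of instances of $\phi$ over $M$ such that the sets
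$$Y\wedge\phi(x;c_0)\wedge\cdots\wedge\phi(x;c_{k-1}),\qquad c_0,\ldots,c_{k-1}\models\psi,$$
form a directed family. In particular they are non-empty.
\end{prop}
\begin{proof}
Let $q=\tp(d/M)$, let $w$ be given by Fact \ref{fact_fork}(ii) and let $(b_i:i<\omega)$ be a Morley sequence of $w$ over $M$. Write $\bar b=(b_0,\ldots,b_{k-1})$ and $\Phi(x;\bar z)=\bigwedge_{i<k}\phi(x;z_i)$. Call an $M$-definable set $X$ \emph{large} if $X\wedge\Phi(x;\bar b)$ is consistent. We will apply Lemma \ref{lem_partition} with $\W$ the collection of large sets.

Since $\phi(x;d)$ lies in an $M$-invariant type, the set $x=x$ is large. We also have:
\begin{equation}\label{eq_large}
\text{if $X$ is large, then $\{X\wedge\phi(x;b):b\models q\}$ is consistent.}
\end{equation}
Indeed, $\{X\wedge\phi(x;b_i):i<\omega\}$ is consistent by the choice of $k$. By Fact \ref{fact_fork}(iii), $X\wedge\phi(x;b_0)$ does not fork over $M$. It therefore lies in a global $M$-invariant type, and this type contains $\phi(x;b)$ for every $b\models q$.

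\smallskip\noindent
\underline{Step 1}: There is a large set $X$ such that for every finite set $B$ of realisations of $q$, there is a $k$-tuple $\bar c$ of realisations of $q$ with
$$\models(\forall x)\Big(X\wedge\Phi(x;\bar c)\impl\bigwedge_{b\in B}\phi(x;b)\Big).$$

Lemma \ref{lem_partition}, applied to $x=x$ and $\phi$ with $\epsilon=1/2$, gives large sets $X_1,\ldots,X_r$ such that no $\phi(x;m)$ with $m$ in $M$ splits all of them. Consider the set of $y$ such that, for every $i$, both
$$X_i\wedge\Phi(x;\bar b)\wedge\phi(x;y)\quad\text{and}\quad X_i\wedge\Phi(x;\bar b)\wedge\neg\phi(x;y)$$
are consistent. This set is definable over $M\bar b$ and has no point in $M$. As $\tp(b_k/M\bar b)$ is finitely satisfiable in $M$, it does not contain $b_k$. For $y=b_k$, the first of the two formulas is consistent for every $i$, by (\ref{eq_large}). So the second is inconsistent for some $i$. Let $X$ be this $X_i$. Then $X\wedge\Phi(x;\bar b)$ implies $\phi(x;b_k)$.

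By the choice of $w$, the type $\tp(\bar b/Mb_k)$ does not fork over $M$, so it extends to a global $M$-invariant type $s(\bar z)$. The formula $(\forall x)(X\wedge\Phi(x;\bar z)\impl\phi(x;b))$ belongs to $s$ for $b=b_k$, hence for every $b\models q$. Any $\bar c\models s|_{MB}$ is as required.

\smallskip\noindent
\underline{Step 2}: There are a large set $Y\subseteq X$ and $\psi\in q$ such that $Y\wedge\Phi(x;\bar b)$ implies $\phi(x;m)$ for every $m\in\psi(M)$.

Apply Lemma \ref{lem_partition} again, now to $X$ and $\Phi$. We obtain large sets $Y_1,\ldots,Y_n\subseteq X$ such that no $\Phi(x;\bar c)$ with $\bar c$ in $M$ splits all of them. By (\ref{eq_large}) and compactness, there is $\psi_0\in q$ such that each $Y_i$ is consistent with any $2k$ formulas $\phi(x;b)$ with $b\models\psi_0$. Since the coordinates of $\bar b$ satisfy $\psi_0$, we get:
\begin{equation}\label{eq_pos}
\text{$Y_i\wedge\Phi(x;\bar c)$ is large for all $i$ and all $\bar c\in\psi_0(M)^k$.}
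\end{equation}
By Step 1 and compactness, there is $\psi\in q$ such that for all $m_1,\ldots,m_n\models\psi$, there is $\bar c\in\psi_0(\monster)^k$ for which $X\wedge\Phi(x;\bar c)$ implies $\bigwedge_{i}\phi(x;m_i)$. If the $m_i$ are in $M$, we can take $\bar c$ in $M$.

Suppose that no $Y_i$ works for this $\psi$. Then for each $i$ there is $m_i\in\psi(M)$ such that $Y_i\wedge\neg\phi(x;m_i)$ is large. Take $\bar c\in\psi_0(M)^k$ as above for $m_1,\ldots,m_n$. As $Y_i\subseteq X$, the set $Y_i\wedge\neg\Phi(x;\bar c)$ contains $Y_i\wedge\neg\phi(x;m_i)$, so it is large. Together with (\ref{eq_pos}), this shows that $\Phi(x;\bar c)$ splits every $Y_i$, a contradiction.

\smallskip\noindent
\underline{Conclusion}: Let $\bar c,\bar c'\in\psi(M)^k$. By Step 2, the tuple $\bar b$ satisfies
$$\bigwedge_{i<k}\psi(z_i)\ \wedge\ (\exists x)\big(Y\wedge\Phi(x;\bar z)\big)\ \wedge\ (\forall x)\big(Y\wedge\Phi(x;\bar z)\impl\Phi(x;\bar c)\wedge\Phi(x;\bar c')\big).$$
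This formula is over $M$, so it has a solution in $M$. Thus the intersection of any two members of the family with parameters in $M$ contains a non-empty such member, which is what we had to check. By construction, $Y$ is a Boolean combination of instances of $\phi$ over $M$.
\end{proof}

The next argument is modelled on Keisler's construction of smooth extensions of measures \cite{Keis}, carried out modulo a directed family.

\begin{lemma}\label{lem_measure}
($T$ is NIP) Let $\F$ be an $M$-definable directed family. There is an $M$-definable global Keisler measure giving measure $1$ to every member of $\F$.
\end{lemma}
\begin{proof}
Let $\W$ be the collection of $\F$-wide $M$-definable sets. Enumerate as $(\chi_j,\epsilon_j)_{j\geq1}$ the pairs consisting of a formula $\chi(x;y)\in L$ and a positive rational number. We build finite partitions $P_j$ of $\monster^{|x|}$ into sets from $\W$, each piece $X$ having a weight $\lambda_X$. The partition $P_0$ has one piece, of weight $1$. To obtain $P_j$, apply Lemma \ref{lem_partition} to each $X\in P_{j-1}$ with $\chi_j$ and $\epsilon_j$, and multiply the resulting weights by $\lambda_X$.

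For $b$ in $\monster$, let $S_j(b)$ be the set of $X\in P_j$ such that both $X\wedge\chi_j(x;b)$ and $X\wedge\neg\chi_j(x;b)$ are $\F$-wide. The total weight of $S_j(b)$ is at most $\epsilon_j$ when $b$ is in $M$. Since wideness is an $M$-definable condition on $b$, the same bound holds for all $b$ in $\monster$.

For each $X\in P_j$ choose a global type $p_X$ which contains $X$ and extends $\F$. Let $\mu_j=\sum_{X\in P_j}\lambda_Xp_X$, and let $\mu$ be the limit of the measures $\mu_j$ along a non-principal ultrafilter. Then $\mu(X)=\lambda_X$ for every piece $X$ of every $P_j$. Every member of $\F$ has measure $1$, so every set which is not $\F$-wide has measure $0$.

Let $f_j(b)$ be the total weight of the pieces $X\in P_j$ for which $X\wedge\neg\chi_j(x;b)$ is not $\F$-wide. These pieces lie in $\chi_j(x;b)$ up to a null set. Any other piece either belongs to $S_j(b)$ or meets $\chi_j(x;b)$ in a null set. Therefore
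$$f_j(b)\leq\mu(\chi_j(x;b))\leq f_j(b)+\epsilon_j.$$
The function $f_j$ takes finitely many values and its fibres are $M$-definable. Hence $\mu$ is $M$-definable.
\end{proof}

\begin{thm}\label{th_main}
Assume that $T$ is NIP. Let $M\models T$ and $\phi(x;d)\in L(\monster)$. The following are equivalent:

(i) $\phi(x;d)$ does not fork over $M$;

(ii) $\phi(x;d)$ contains a member of an $M$-definable directed family;

(iii) $\mu(\phi(x;d))=1$ for some $M$-definable global Keisler measure $\mu$.
\end{thm}
\begin{proof}
If (i) holds, then $Y\wedge\phi(x;d)$ is a member of the family given by Proposition \ref{prop_directed}, so (ii) holds. Lemma \ref{lem_measure} gives (iii) from (ii). Finally (iii) implies (i), because $\mu$ is $M$-invariant.
\end{proof}

Proposition \ref{prop_directed} shows in particular that $\{\phi(x;b):b\models\psi\}$ is consistent. The existence of a formula $\psi\in\tp(d/M)$ with this weaker property is the definable $(p,q)$-theorem. It was asked for by Chernikov and Simon \cite{ExtDef2}, and proved by Boxall and Kestner \cite{BoxKes} for distal theories and by Kaplan \cite{Kap} for NIP theories. The preprint \cite{BKR} treats its analogue for NIP formulas in arbitrary theories. Step 1 above, including the use of the type $w$, is essentially Kaplan's key proposition \cite[Section 3]{Kap}, with a different proof. Those papers then conclude with the Alon--Kleitman--Matou\v sek theorem. Step 2 replaces that theorem, and it is what produces a directed family.

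We record two consequences. The first says that definable measures are dense among invariant measures in every NIP theory.

\begin{cor}
($T$ is NIP) Let $\nu(x)$ be an $M$-invariant global Keisler measure and let $\Delta$ be a finite set of $L(\monster)$-formulas in the variable $x$. Some $M$-definable global Keisler measure agrees with $\nu$ on $\Delta$.
\end{cor}
\begin{proof}
Let $A_1,\ldots,A_n$ be the atoms of positive $\nu$-measure of the Boolean algebra generated by $\Delta$. They do not fork over $M$, so there are $M$-definable measures $\mu_i$ with $\mu_i(A_i)=1$. Take $\sum_i\nu(A_i)\mu_i$.
\end{proof}

For the o-minimal and $p$-adic cases of the second, see \cite{AG} and \cite{AGJ}.

\begin{cor}
($T$ is NIP) Let $X$ be an $M$-definable set, with a topology having an $M$-definable family as a basis. Assume that every $M$-definable directed family of closed subsets of $X$ has a common point. Then every closed $\monster$-definable subset $Z$ of $X$ which does not fork over $M$ has a point in $M$.
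\end{cor}
\begin{proof}
Let $\F$ be an $M$-definable directed family with a member inside $Z$. The closures of the sets $D\cap X$, $D\in\F$, form an $M$-definable directed family. Its intersection is non-empty, $M$-definable and contained in $Z$.
\end{proof}

We now turn to types. We will say that $M$ has \emph{property (C)} if for every non-empty $M$-definable set $P$ with an $M$-definable upward directed quasi-order $\leq$, there is a global $M$-definable type $p(z)$ concentrating on $P$ and containing $c\leq z$ for every $c\in P$. For o-minimal structures this property was proved by Hrushovski and Loeser \cite[Lemma 4.2.18]{HL}.

\begin{thm}\label{th_types}
Assume that $T$ is NIP and let $M\models T$. The following are equivalent:

(i) every formula which does not fork over $M$ belongs to a global $M$-definable type;

(ii) every $M$-definable directed family extends to a global $M$-definable type;

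(iii) $M$ has property (C).
\end{thm}
\begin{proof}
(i) $\Rightarrow$ (ii): By compactness, an $M$-definable directed family $\F$ has a member $D$ contained in all the members with parameters in $M$. By Theorem \ref{th_main}, $D$ does not fork over $M$. An $M$-definable type containing $D$ extends $\F$.

(ii) $\Rightarrow$ (iii): Apply (ii) to the sets $\{z\in P:c\leq z\}$, $c\in P$.

(iii) $\Rightarrow$ (i): Let $\phi(x;d)$ be non-forking over $M$. By Theorem \ref{th_main}, it contains a member of an $M$-definable directed family $\{\theta(\monster;c):c\models\zeta\}$. Let $P$ be the set of pairs $(a,c)$ satisfying $\theta(a;c)\wedge\zeta(c)$, and put $(a,c)\leq(a',c')$ when $\theta(\monster;c')\subseteq\theta(\monster;c)$. This quasi-order is upward directed. The restriction to $x$ of the type given by (C) extends the family, so it contains $\phi(x;d)$.
\end{proof}

Condition (ii) does not mention forking, and we now verify it directly in two cases. The first gives back the theorem of Simon and Starchenko, which itself extends results of Dolich \cite{Dol} and of Cotter and Starchenko \cite{CotStar}. Its proof is close in spirit to \cite[Lemma 2.8]{dpmin}. The second uses the leftmost branch argument familiar from the construction of definable types in arithmetic.

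\begin{prop}\label{prop_classes}
Every $M$-definable directed family extends to a global $M$-definable type in each of the following cases:

$\bullet$ $T$ is dp-minimal and has property (D);

$\bullet$ some model of $T$ has a definable linear order of type $\omega$ on its universe.
\end{prop}
\begin{proof}
Let $\F=\{\theta(\monster;c):c\models\zeta\}$ be an $M$-definable directed family in the variable $x$.

\smallskip
Assume first that $T$ is dp-minimal and has property (D). We use induction on $|x|$, the case of the empty tuple being trivial. Write $x=(x_1,x_2)$ with $|x_1|=1$. The projections to $x_2$ of the members of $\F$ form a directed family. By induction there is a tuple $a$ such that $\tp(a/M)$ is definable and $D_c=\theta(\monster,a;c)$ is non-empty for every $c\in\zeta(M)$. The intersection of any two of these sets contains a third. It is enough to find $a'\in\bigcap_{c\in\zeta(M)}D_c$ such that $\tp(a',a/M)$ is definable.

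Suppose that some non-empty $Ma$-definable set is contained in all these $D_c$. By (D), it has an element $a'$ such that $\tp(a'/Ma)$ is definable over $Ma$. Composing the definitions, we see that $\tp(a',a/M)$ is definable.

Suppose now that there is no such set, and take any $a'\in\bigcap_{c\in\zeta(M)}D_c$. Fix $\chi(x_1,x_2;y)\in L$ and let $Y_{m,m'}$ be the symmetric difference of $\chi(\monster,a;m)$ and $\chi(\monster,a;m')$. For $m,m'$ in $M$, write $m\sim m'$ if $Y_{m,m'}$ is disjoint from $D_c$ for some $c\in\zeta(M)$. This is an equivalence relation, and it is definable in $M$ because $\tp(a/M)$ is definable. The truth value of $\chi(a',a;m)$ depends only on the class of $m$. So it suffices to show that there are finitely many classes.

Assume that $m_0,m_1,\ldots$ are pairwise inequivalent. For $j<j'$ and $c\in\zeta(M)$, the $Ma$-definable set $Y_{m_j,m_{j'}}\cap D_c$ is non-empty, so it is not contained in $D_{c'}$ for some $c'\in\zeta(M)$. Using directedness, for each $n$ we can thus choose successively $c_0,\ldots,c_n\in\zeta(M)$ with $D_{c_0}\supseteq\cdots\supseteq D_{c_n}$ and
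$$Y_{m_j,m_{j'}}\cap(D_{c_i}\setminus D_{c_{i'}})\neq\emptyset\qquad\text{for all $j<j'\leq n$ and $i<i'\leq n$.}$$
By Ramsey's theorem and compactness, there are infinite sequences $(m_j)$ and $(c_i)$ in $\monster$, mutually indiscernible over $Ma$, for which these sets are all non-empty. A point of $Y_{m_0,m_1}\cap(D_{c_0}\setminus D_{c_1})$ contradicts dp-minimality.

\smallskip
Assume next that $M_0\models T$ has a definable order of type $\omega$. Say that a directed family $\F'$ \emph{refines} $\F$ if every member of $\F$ contains a member of $\F'$. Say that it \emph{decides} $\chi(x;y)\in L$ if, for every $b$, some member of $\F'$ implies $\chi(x;b)$ or implies $\neg\chi(x;b)$. We claim that $\F$ has an $M$-definable refinement deciding any given $\chi$.

Consider first the case $M=M_0$. Order $M_0^{|y|}$ in type $\omega$ by comparing the largest coordinates, and then lexicographically. For $b\in M_0^{|y|}$, let $aE_ba'$ hold if $\chi(a;b')\leftrightarrow\chi(a';b')$ for all $b'\leq b$. The relation $E_b$ has finitely many classes. Order them lexicographically, according to the truth value of $\chi$ at the least $b'$ where they differ. At least one class is $\F$-wide; let $C_b$ be the least such class. If $b\leq b'$, then $C_b$ contains a wide $E_{b'}$-class, and the $E_b$-class containing $C_{b'}$ is wide. By minimality it follows that $C_{b'}\subseteq C_b$. So the sets $D\cap C_b$, for $D\in\F$ and $b\in M_0^{|y|}$, form a definable directed family $\F'$ which refines $\F$ and decides $\chi$.

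The $L$-formulas defining $\F'$ depend only on $\chi$ and on the $L$-formulas defining $\F$ and the order, and not on the parameters. Hence the claim, for families defined by instances of given $L$-formulas, is expressed by a sentence true in $M_0$. It therefore holds for every $M$.

Now enumerate the formulas of $L$ as $\chi_n(x;y_n)$, $n<\omega$. Let $\F_0=\F$ and let $\F_{n+1}$ be an $M$-definable refinement of $\F_n$ deciding $\chi_n$. The members of all the $\F_n$ generate a complete global type $p$ extending $\F$. We have $\chi_n(x;b)\in p$ if and only if some member of $\F_{n+1}$ implies $\chi_n(x;b)$, so $p$ is $M$-definable.
\end{proof}

The order $0,1,-1,2,-2,\ldots$ is definable in $(\Z,+,<)$, so Theorem \ref{th_types} gives the following.

\begin{cor}
Let $T$ be the theory of an NIP expansion of $(\mathbb N,<)$ or of $(\Z,+,<)$, and let $M\models T$. Then definable types are dense over $M$.
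\end{cor}

An example is $(\Z,+,<,2^{\mathbb N})$, which is NIP by \cite{LP}. No proper expansion of $(\Z,+,<)$ is dp-minimal \cite{ADHMS}, so none of these is covered by \cite{SimStar} or \cite{Las}.

\section{A dp-minimal counterexample}

Let $H$ be the disjoint union of the sets $\Z/2^n\Z$, $n\geq1$. We call $n$ the \emph{level} of the elements of $\Z/2^n\Z$. By a \emph{pair} we will mean an ordered pair of elements of the same level. We equip $H$ with a single relation: $R(a_1,a_2,b_1,b_2)$ holds if $(a_1,a_2)$ is a pair of level $n$, $(b_1,b_2)$ is a pair of level at least $n$, and
$$a_1-a_2\equiv b_1-b_2\pmod{2^n}.$$
Let $T_0=\Th(H,R)$. The formula $R(a,a,b,b)$ says that the level of $a$ is at most that of $b$; we write it $a\preceq b$. A pair $(b_1,b_2)$ is \emph{odd} if $b_1-b_2$ is odd. This is expressed by $\neg(\exists z)R(z,z,b_1,b_2)$.

\begin{lemma}\label{lem_dpmin}
The theory $T_0$ is dp-minimal.
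\end{lemma}
\begin{proof}
As $\Z/2^n\Z=\Z_2/2^n\Z_2$, the structure $H$ is interpretable in the valued field $\Q_2$ without parameters. Let $K$ be a monster model of $\Th(\Q_2)$, with valuation $v$ and valuation ring $O$. The same formulas interpret in $K$ a sufficiently saturated model $H^*$ of $T_0$. Its universe is the disjoint union of the groups $H_\gamma=O/\{t:v(t)\geq\gamma\}$, for $\gamma>0$ in the value group. The relation $R$ involves only levels and differences within a level. So translating one $H_\gamma$ by any of its elements, and fixing all other levels pointwise, is an automorphism of $H^*$.

Suppose that $\alpha(x;y)$, $\beta(x;z)$, $I=(a_i)$ and $J=(b_j)$ form an ict-pattern in $H^*$. By Ramsey's theorem and compactness, we may assume that $I$ and $J$ are mutually indiscernible in $K^{eq}$. From now on, indiscernibility is meant in $K^{eq}$. Let $c\in H_\gamma$ satisfy $\alpha(x;a_i)$ exactly for $i=0$ and $\beta(x;b_j)$ exactly for $j=0$. Neither $I$ nor $J$ is indiscernible over $c$. On the other hand, $\gamma$ is the valuation of a single element of $K$, and $K$ is dp-minimal. So one of the two sequences, say $I$, is indiscernible over $\gamma$.

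Assume that no coordinate of $a_0$ has level $\gamma$. The same is then true of every $a_i$. Using the translations of $H_\gamma$, we see that $\alpha(c;a_i)$ holds if and only if $\alpha(x;a_i)$ holds for all $x\in H_\gamma$. This is a condition on $(\gamma,a_i)$ in $K^{eq}$, so it does not depend on $i$. This contradicts the choice of $c$.

Hence some coordinate of $a_0$ has level $\gamma$, and the same coordinate of every $a_i$ has level $\gamma$. It follows that $I$ and $J$ are mutually indiscernible over $\gamma$. Let $t\in O$ be a representative of $c$. By dp-minimality of $K$, one of $I,J$ is indiscernible over $\gamma t$, and therefore over $c$. This is again a contradiction.
\end{proof}

Let $\phi(x_1,x_2;y)$ say that $(x_1,x_2)$ is an odd pair and that $y\preceq x_1$. In a monster model $\monster$ of $T_0$, the sets $\phi(\monster;c)$ are non-empty and linearly ordered by inclusion. They form a directed family $\F$, definable without parameters.

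\begin{lemma}\label{lem_nodef}
No definable global type extends $\F$.
\end{lemma}
\begin{proof}
Suppose that $p(x_1,x_2)$ is such a type. The set $B$ of pairs $(b_1,b_2)$ such that $p\vdash R(b_1,b_2,x_1,x_2)$ is defined by some formula $\delta(y_1,y_2;e)$. It has the following properties:

(a) every pair in $B$ is odd;

(b) any two pairs in $B$ are related by $R$, in one order or the other;

(c) $B$ contains a pair of the least level, and if it contains a pair of some level, then it contains a pair of the next level.

Indeed, $p$ says that $(x_1,x_2)$ is an odd pair of level above all the levels of $\monster$, and $B$ consists of the pairs whose difference is a reduction of $x_1-x_2$. This gives (a) and (b). For (c), there is exactly one odd difference at the least level, and a difference at any level has exactly two lifts to the next level. These facts are first order, and the differences in question are represented by pairs in $\monster$.

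Properties (a)--(c) form a first order condition on $e$, so they hold for some $e'$ in $H$. Let $B'=\delta(H;e')$. By (c), $B'$ contains pairs of every level. By (a) and (b), there is a unique unit $\xi\in\Z_2$ such that $b_1-b_2\equiv\xi\pmod{2^n}$ for every pair $(b_1,b_2)\in B'$ of level $n$.

Let $N\geq1$ bound the levels of the coordinates of $e'$. Multiplication by $1+2^N$ on all levels is an automorphism of $H$ which fixes $e'$. It therefore preserves $B'$, and so $(1+2^N)\xi=\xi$. This is impossible, as $\xi\neq0$.
\end{proof}

\begin{thm}\label{th_example}
The theory $T_0$ is dp-minimal, and over every model $M$ of $T_0$ there is a non-forking formula in two variables which belongs to no global $M$-definable type.
\end{thm}
\begin{proof}
By Lemma \ref{lem_dpmin}, $T_0$ is dp-minimal, and hence NIP. Take $d$ with $m\preceq d$ for all $m\in M$. The formula $\phi(x_1,x_2;d)$ is a member of $\F$, so it does not fork over $M$, by Theorem \ref{th_main}. An $M$-definable type containing it would contain $\phi(x_1,x_2;m)$ for all $m\in M$, and would thus extend $\F$. This contradicts Lemma \ref{lem_nodef}.
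\end{proof}

Two variables are needed here. By Simon's theorem \cite{InvTypes}, an $M$-invariant type in one variable in a dp-minimal theory is definable or finitely satisfiable in $M$, and so a non-forking formula in one variable always lies in an $M$-definable type. Theorem \ref{th_example} also shows that the measure in Theorem \ref{th_main} cannot in general be replaced by a type, even when $T$ is dp-minimal.

One question is left open. We do not know whether, in an NIP theory which is not dp-minimal, property (D) or the existence of definable Skolem functions implies property (C).

\end{document}
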